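\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}
\newtheorem*{remark}{Remark}

\newcommand{\df}{\stackrel{\mathrm{df.}}{=}}
\newcommand{\dfn}[1]{\emph{\bfseries #1}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\title{Cyclic Equivalence of Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two transducers are \emph{cyclically equivalent} if they have the same domain and, on each input, produce \emph{conjugate} words, i.e., rotations of each other.
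We show that cyclic equivalence is decidable for deterministic top-down tree-to-string transducers with regular look-ahead, and hence for HDT0L systems and copyful streaming string transducers.
The outputs may lie in a free monoid or in a free group.
We also determine the complexity of three basic cases: The problem is PSPACE-complete for deterministic two-way transducers, and checking whether a relation consists of conjugate pairs is P-complete for context-free relations and NL-complete for rational ones.
Previously, an exponential-time algorithm was known for rational relations.
Our proofs never construct a conjugating word; they replace conjugacy with a single equation between traces of matrices of a fixed size.
\end{abstract}

\section{Introduction}
In \cite{AMS1}, Aiswarya, Manuel and Sunny lift the conjugacy problem from a single pair of words to an infinite set of pairs.
Words $u$ and $v$ over an alphabet $A$ are \emph{conjugate}, written $u \sim v$, if $u = xy$ and $v = yx$ for some words $x$ and $y$, and a relation is \emph{conjugate} if all its pairs are.
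They ask:
\begin{quote}
Given a relation $R$ over $A^*$, is it conjugate? \cite{AMS1}
\end{quote}
They give an exponential-time algorithm for \emph{rational} relations, and use it in \cite{AMS2} to decide whether two transducers are at a bounded edit distance.

We answer this question for context-free relations, and more generally for relations defined by recursive programs that may concatenate, permute and \emph{copy} words.
In particular, we decide whether two tree-to-string transducers are \dfn{cyclically equivalent}, i.e., whether they have the same domain and produce conjugate outputs on each input.

\subsection{Equivalence of Transducers}
For \emph{equality} in place of conjugacy, the picture is well understood.
Equality of two morphisms on a context-free language is decidable in polynomial time \cite{Plandowski}, equivalence of deterministic two-way transducers is PSPACE-complete \cite{Gurari}, and equivalence is decidable for HDT0L systems \cite{CK} and for deterministic top-down tree-to-string transducers \cite{SMK}.

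The last result rests on an algebraic method that goes back to the proofs of Ehrenfeucht's conjecture \cite{AL,Guba}.
One encodes words faithfully as matrices, so that concatenation becomes a polynomial map, and equality a polynomial equation.
Hilbert's basis theorem then supplies a finite inductive invariant whenever two transducers are equivalent.

\subsection{The Difficulty with Conjugacy}
Let us see why this method does not apply directly.
Consider the two recurrences
\[
f_{n+2} = f_{n+1} f_n \qquad\qquad g_{n+2} = g_n g_{n+1}
\]
with $f_0 = g_0 = b$ and $f_1 = g_1 = a$.
They produce the Fibonacci words and their reversals, e.g., $f_4 = abaab$ and $g_4 = baaba$, and it is well known that $f_n \sim g_n$ for all $n$.
However, neither recurrence computes the word by which one has to rotate.

One may instead look for an invariant of rotation, and the obvious candidate is the trace.
But a faithful encoding need not have a faithful trace: The words $aababb$ and $aabbab$ are not conjugate, yet they have the same trace under \emph{every} substitution of $2 \times 2$ matrices (cf.\ \cite{Horowitz}).
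Thus, there are two obstacles:
\begin{enumerate}
\item \textsc{(Existential quantification).} Conjugacy asserts the existence of a word, which may vary with the input and is not produced by the transducers;
\item \textsc{(Uniformity).} An invariant that removes this quantifier must have a dimension independent of the words, or else Hilbert's basis theorem is not available.
\end{enumerate}

\subsection{Patterns and Traces}
We overcome both by counting \emph{patterns}.
A theorem of Gr\"unbaum and Moore \cite{GM}, proved for the purposes of crystallography, implies that a cyclic word is determined by the numbers of occurrences of patterns of at most six letters with arbitrary prescribed gaps.
There are infinitely many such patterns, but a weighted automaton with boundedly many states counts all of them at once, by recording the gaps in exponents of variables.
Its closed runs are summed by a trace.

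Since the trace is \emph{linear}, this encoding also bounds the complexity of a smallest counterexample, which is the source of our complexity results.

\subsection{Main Results}
We establish the following, for outputs in a free monoid as well as in a free group:
\begin{enumerate}
\item Cyclic equivalence of deterministic top-down tree-to-string transducers with regular look-ahead is decidable (Corollary~\ref{CoroTrees});
\item Conjugacy of context-free relations, and more generally of syntax-directed translations, is P-complete (Theorem~\ref{ThmP});
\item Conjugacy of rational relations is NL-complete, and cyclic equivalence of deterministic two-way transducers is PSPACE-complete (Corollaries~\ref{CoroNL} and \ref{CoroPSPACE});
\item Every language has a finite test set for conjugacy (Theorem~\ref{ThmCompactness}).
\end{enumerate}
Note that $u\# \sim v\#$ iff $u = v$, where $\#$ is a fresh letter.
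Hence, each of these results contains its counterpart for equality.

\subsection{Our Contribution and Related Work}
The closest work is \cite{AMS1}, which analyses common conjugating words of sumfree rational expressions by combinatorics on words.
We lower its exponential bound to NL, which is optimal.
As far as we know, decidability has not been established before for context-free relations, two-way transducers, HDT0L systems or tree-to-string transducers.
The existential question, whether \emph{some} pair of a rational relation is conjugate, is undecidable \cite{ESS,FHHS}.

Several ingredients are due to others.
The invariant method of Theorem~\ref{ThmInvariants} is that of Seidl, Maneth and Kemper \cite{SMK}.
The decomposition of a derivation into few shortest paths in Theorem~\ref{ThmWitnesses} comes from the work on polynomial test sets \cite{KPR,Plandowski}; see also \cite{BP} for linear tree-to-word transducers.
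We replace the word-combinatorial lemma of \cite{KPR,Plandowski} with Lemma~\ref{LemCube}, a form of the rank concentration for products of invertible matrices in \cite{AGKS}.
Lemma~\ref{LemDeck} is the theorem of \cite{GM}, which has recently been proved again and applied to circular trace reconstruction \cite{BVW}.
We include proofs of all these steps.
What we add is the realization of pattern counts as a trace, and the resulting algorithms and bounds.

Finally, representations whose traces separate conjugacy classes were studied by Lawton, Louder and McReynolds \cite{LLM}; see the remark after Theorem~\ref{ThmSeparation}.

\subsection{Structure of the Paper}
Section~\ref{SecGrammars} introduces \emph{register grammars}, a common form for all our relations, and studies when two traces agree on such a relation.
This reduces our task to finding one suitable representation, which Section~\ref{SecRepresentation} constructs.
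Section~\ref{SecMain} derives the main results, and Section~\ref{SecConclusion} lists some remaining questions.

\begin{notation}
We fix the following:
\begin{itemize}
\item $\Delta$ is a non-empty finite alphabet, $\Delta^{\pm}$ consists of its letters and their formal inverses, $\bar{x}$ is the inverse of $x \in \Delta^\pm$, and $F$ is the free group on $\Delta$;
\item Words over $\Delta^\pm$ denote elements of $F$, and $u \sim v$ means conjugacy in $F$. Recall that cyclically reduced words, in particular words over $\Delta$, are conjugate in $F$ iff they are rotations of each other, so it suffices to treat free groups;
\item $\epsilon$ is the empty word, and $|u|$ is the length of a word $u$;
\item $\Mat_m(K)$ is the algebra of $m \times m$ matrices over a field $K$, and $X^{\mathsf{T}}$ is the transpose of $X$;
\item A \emph{straight-line program (SLP)} is an acyclic context-free grammar with one production for each nonterminal; it denotes a single word.
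\end{itemize}
\end{notation}

\section{Register Grammars and Traces}
\label{SecGrammars}
In this section, we work with an arbitrary representation of $F$, and ask when the two components of a relation have the same trace.

\subsection{Register Grammars}
\begin{definition}[Register grammars]
A \dfn{register grammar} $\G$ consists of:
\begin{itemize}
\item \textsc{(Nonterminals).} A finite set of nonterminals $A$, each with a \dfn{dimension} $k_A \in \mathbb{N}$, including a start symbol $S$ of dimension $2$;
\item \textsc{(Productions).} A finite set of productions
\[
A \to (w_1, \dots, w_{k_A})[B_1, \dots, B_r]
\]
where $r \geqslant 0$ is the \dfn{rank}, and each $w_l$ is a word over $\Delta^\pm$, the variables $x_{ij}$ ($1 \leqslant i \leqslant r$, $1 \leqslant j \leqslant k_{B_i}$) and the inverses of these variables.
\end{itemize}
A \dfn{derivation} of type $A$ is such a production together with derivations of types $B_1, \dots, B_r$.
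Its \dfn{value} is the tuple of words obtained from $(w_1, \dots, w_{k_A})$ by substituting for $x_{ij}$ the $j$-th component of the value of the $i$-th subderivation.
The relation $R(\G)$ is the set of values of derivations of type $S$, and $\G$ is \dfn{conjugate} if $u \sim v$ for all $(u, v) \in R(\G)$.
\end{definition}

Apart from inverses, these are the familiar parallel multiple context-free grammars.
The \emph{size} of $\G$ is the length of its description.

\begin{example}
Writing $x_j$ for $x_{1j}$, the pairs $(f_n, g_n)$ with $n \geqslant 1$ in the introduction are generated by
\[
A \to (a, b, a, b)[\,] \qquad A \to (x_1 x_2, x_1, x_4 x_3, x_3)[A] \qquad S \to (x_1, x_3)[A].
\]
\end{example}

\begin{definition}[Synchronous and streaming grammars]
A register grammar in which no inverse of a variable occurs is:
\begin{itemize}
\item \dfn{Synchronous} if all dimensions are $2$, and in every production the word $w_j$ ($j = 1, 2$) contains each of $x_{1j}, \dots, x_{rj}$ exactly once and no other variable;
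\item \dfn{Streaming} if every production has rank at most $1$, and each variable occurs at most once in the whole tuple $(w_1, \dots, w_{k_A})$.
\end{itemize}
\end{definition}

Synchronous grammars are the syntax-directed translation schemes.
Those whose variables occur in the same order in $w_1$ and $w_2$ define the \emph{context-free relations}, i.e., the relations of pushdown transducers.

\begin{example}
\label{ExRational}
A nondeterministic finite transducer gives a streaming grammar whose nonterminals are its states and $S$, all of dimension $2$.
The productions are $A \to (\epsilon, \epsilon)[\,]$ for initial $A$, $B \to (x_1 u, x_2 v)[A]$ for a transition from $A$ to $B$ labelled $(u, v)$, and $S \to (x_1, x_2)[A]$ for final $A$.
\end{example}

\begin{definition}[Witnesses]
Let $\rho : F \to \GL_m(K)$ be a homomorphism, where $K$ is a field.
A \dfn{$\rho$-witness} of $\G$ is a pair $(u, v) \in R(\G)$ with $\tr \rho(u) \neq \tr \rho(v)$.
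We call $\rho$ \dfn{separating} if $\tr \rho(u) = \tr \rho(v)$ implies $u \sim v$ for all $u, v \in F$.
\end{definition}

Hence, if $\rho$ is separating, then $\G$ is conjugate iff it has no $\rho$-witness.

\subsection{Polynomial Invariants}
\begin{theorem}[Deciding equality of traces]
\label{ThmInvariants}
Given a register grammar $\G$ and a homomorphism $\rho : F \to \GL_m(K)$, where $K$ is a field of rational functions over $\mathbb{Q}$ in finitely many variables, it is decidable whether $\G$ has a $\rho$-witness.
\end{theorem}
\begin{proof}
Encode a value $(u_1, \dots, u_k)$ by the entries of the $2k$ matrices $\rho(u_j)$ and $\rho(u_j)^{-1}$, and let $V_A \subseteq K^{2k_A m^2}$ be the set of encodings of values of type $A$.
Each production $p$ with nonterminals $A, B_1, \dots, B_r$ acts on encodings by a computable polynomial map $\Phi_p$.
The difference of the two traces is a polynomial $\tau$ in the coordinates of $V_S$.

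A \emph{certificate} consists of a finite set $E_A$ of polynomials for each $A$, together with explicit ideal memberships showing that:
\begin{enumerate}
\item For each production $p$ as above and each $e \in E_A$, the polynomial $e \circ \Phi_p$ lies in the ideal generated by $E_{B_1}, \dots, E_{B_r}$, written in $r$ disjoint sets of variables;
\item $\tau$ lies in the ideal generated by $E_S$.
\end{enumerate}
Given a certificate, $E_A$ vanishes on $V_A$ by induction on derivations, and so there is no $\rho$-witness.

Conversely, assume that there is none.
By Hilbert's basis theorem, the ideal $I(V_A)$ of all polynomials vanishing on $V_A$ has a finite generating set $E_A$.
Then the second condition holds.
For the first, note that $e \circ \Phi_p$ vanishes on $V_{B_1} \times \dots \times V_{B_r}$.
The ideal of a product is generated by the ideals of its factors, because the natural maps
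\[
K[X]/I(V) \otimes_K K[Y]/I(W) \longrightarrow K^V \otimes_K K^W \longrightarrow K^{V \times W}
\]
are injective for any sets $V$ and $W$ of points.
Thus, a certificate exists.

Certificates and $\rho$-witnesses can both be enumerated and checked, and we have shown that exactly one of the two searches succeeds.
\end{proof}

\subsection{Small Witnesses}
For the two restricted kinds of grammars, we can say where a witness is to be found.
The bounds depend on $\rho$ only through $m$.

\begin{lemma}[Short witnesses]
\label{LemShort}
Let $\G$ be a streaming grammar of size $n$ whose dimensions are at most $k$, and let $\rho : F \to \GL_m(K)$.
If $\G$ has a $\rho$-witness, then it has one $(u, v)$ with $|u| + |v| \leqslant 2n^2(m^2+1)^k$.
\end{lemma}
\begin{proof}
Let $U_A$ be the space of functions $\Mat_m(K)^{k_A} \to K$ that are affine in each of the $k_A$ matrix arguments separately; its dimension is $(m^2+1)^{k_A}$.
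The function $\tau(X, Y) \df \tr X - \tr Y$ lies in $U_S$.
A production $p$ of the form $A \to (\dots)[B]$ induces a map $\Phi_p : \Mat_m(K)^{k_B} \to \Mat_m(K)^{k_A}$.
Precomposition with $\Phi_p$ is a linear map $U_A \to U_B$, since no variable is used twice.

Let $W_A^{l} \subseteq U_A$ be the span of the functions $\tau \circ \Phi_{p_1} \circ \dots \circ \Phi_{p_j}$, where $0 \leqslant j \leqslant l$, and $p_1, \dots, p_j$ is a chain of productions of rank $1$ leading from $S$ to $A$.
These spaces increase with $l$, and the family $(W_A^{l+1})_A$ is obtained from $(W_A^{l})_A$ by an operation independent of $l$.
Hence, the family is constant from $L \df n(m^2+1)^k$ on.

Now, a derivation of a $\rho$-witness is a chain leading to some $A$, followed by a production of rank $0$.
Some element of $W_A^L$, and thus one of its spanning functions, is non-zero on the $\rho$-image of the value of this last production.
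Therefore, some $\rho$-witness is derived by at most $L + 1$ productions, each of which contributes at most $n$ letters.
\end{proof}

A synchronous grammar may have only exponentially long witnesses.
To deal with it, we need the following:

\begin{lemma}[Cube lemma]
\label{LemCube}
Let $V$ be a vector space of dimension $d$, $\gamma \in V$, $\lambda$ a linear form on $V$, and $L_i^0, L_i^1$ invertible linear maps on $V$ for $i = 1, \dots, k$.
If
\[
\varphi(e) \df \lambda(L_1^{e_1} L_2^{e_2} \cdots L_k^{e_k} \gamma) \qquad (e \in \{0, 1\}^k)
\]
is non-zero for $e = (1, \dots, 1)$ and zero for all other $e$, then $k < d$ (n.b., the superscripts are indices).
\end{lemma}
\begin{proof}
Put $C_i \df L_1^0 \cdots L_i^0$ for $0 \leqslant i \leqslant k$, $N_i \df C_{i-1} L_i^1 C_i^{-1} - \mathrm{id}$ for $1 \leqslant i \leqslant k$, and $\gamma' \df C_k \gamma$.
Then, we have:
\[
\varphi(e) = \lambda\big((\mathrm{id} + e_1 N_1) \cdots (\mathrm{id} + e_k N_k) \gamma'\big) = \sum_{J \subseteq \{ i \,\mid\, e_i = 1 \}} \lambda(N_J \gamma')
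\]
where $N_J$ is the product of the $N_i$ with $i \in J$ in increasing order.
By induction on $|J|$, the number $\lambda(N_J \gamma')$ is zero for each proper subset $J$ of $\{1, \dots, k\}$, and thus it is non-zero for the whole set.

For $0 \leqslant i, j \leqslant k$, put $\lambda_i \df \lambda \circ N_1 \cdots N_i$ and $\gamma_j \df N_{j+1} \cdots N_k \gamma'$.
Then, $\lambda_i(\gamma_j) = 0$ if $i < j$, and $\lambda_i(\gamma_i) \neq 0$.
Hence, the $k + 1$ vectors $\gamma_j$ are linearly independent.
\end{proof}

\begin{theorem}[Few candidates]
\label{ThmWitnesses}
For each fixed $m \geqslant 1$, one can compute in polynomial time, from a synchronous grammar $\G$, a list of pairs of SLPs denoting elements of $R(\G)$ with the following property: For every field $K$ and every $\rho : F \to \GL_m(K)$, if $\G$ has a $\rho$-witness, then the list contains one.
\end{theorem}
\begin{proof}
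Let $n$ be the size of $\G$, $V \df \Mat_m(K) \times \Mat_m(K)$ and $d \df \dim V = 2m^2$.

By the usual marking algorithm, delete the nonterminals that have no derivation, together with the productions that mention them; if $S$ is deleted, output the empty list.
The same algorithm selects a production for each remaining nonterminal so that the selection is acyclic.
It thus defines a \emph{default derivation} of each type, whose value is given by SLPs of size $O(n)$.

A \emph{skeleton} of type $A$ is a tree defined inductively as follows.
Its root is labelled $(p, I)$, where $p$ is a production $A \to (w_1, w_2)[B_1, \dots, B_r]$, and $I \subseteq \{1, \dots, r\}$; for each $i \in I$, the root has a child, which is a skeleton of type $B_i$.
A skeleton denotes the derivation obtained by using the default derivation at every $i \notin I$.
Clearly, each derivation is denoted by some skeleton.

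Let $\Gamma$ be the directed multigraph on nonterminals that has an edge $(p, i)$ from $A$ to $B_i$ for each $p$ and $i$ as above.
Number its edges, and give the $j$-th edge the \emph{cost} $2^j$.
A node labelled $(p, \{i\})$ is \emph{unary}, and we identify it with the edge $(p, i)$; a chain of unary nodes is then a path in $\Gamma$.
The \emph{weight} of a path is the pair of its length and its total cost.
The weight of a skeleton is the pair of its number of nodes and the total cost of its unary nodes.
We order weights lexicographically.

A path is \emph{optimal} if it has the least weight among the paths with the same endpoints; in particular, empty paths are optimal.
An optimal path repeats no vertex, so its cost determines its set of edges, and hence the path itself.
Therefore, optimal paths are unique, and a shortest-path algorithm computes them in polynomial time.

Now, assume that $\G$ has a $\rho$-witness, and let $s$ be a skeleton of type $S$ of the least weight whose value $(u, v)$ is a $\rho$-witness.
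We establish two claims:
\begin{itemize}
\item \textsc{(Few leaves).} \emph{$s$ has fewer than $d^2$ leaves.}

Assume otherwise; then the root is not a leaf.
Since $\G$ is synchronous, each leaf contributes one factor to $u$ and one to $v$, and the factors of distinct leaves are disjoint.
This gives two linear orders on the leaves.
By the Erd\H{o}s--Szekeres theorem, they agree or are opposite on some $d$ leaves.
Let $(u_i^1, v_i^1)$, for $i = 1, \dots, d$, be the values of these leaves, so that
\[
u = a_0 u_1^1 a_1 \cdots u_d^1 a_d
\qquad \text{and} \qquad
v = b_0 v_1^1 b_1 \cdots v_d^1 b_d \ \ \text{or} \ \ v = b_d v_d^1 \cdots b_1 v_1^1 b_0 .
\]
Deleting the $i$-th of these leaves replaces $(u_i^1, v_i^1)$ with a default value $(u_i^0, v_i^0)$, and changes nothing else in the displayed words.
In the first case, define
\[
L_i^{e}(X, Y) \df \big(\rho(u_i^e a_i) X, \ \rho(v_i^e b_i) Y\big)
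\qquad
\lambda(X, Y) \df \tr(\rho(a_0) X) - \tr(\rho(b_0) Y)
\]
for $e = 0, 1$, and let $\gamma$ be the pair of identity matrices.
In the second case, use $\rho(b_i v_i^e)^{\mathsf{T}}$ and $\rho(b_0)^{\mathsf{T}}$ in place of $\rho(v_i^e b_i)$ and $\rho(b_0)$.
In both cases, $\varphi(e)$ is the difference of traces for the skeleton in which the leaves with $e_i = 0$ are deleted.
For $e \neq (1, \dots, 1)$, this skeleton has fewer nodes than $s$, and so $\varphi(e) = 0$.
This contradicts Lemma~\ref{LemCube} with $k = d$.

\item \textsc{(Few detours).} \emph{No chain of unary nodes in $s$ is a concatenation $\pi_1^1 \cdots \pi_d^1$ of $d$ non-optimal paths.}

Assume otherwise, and let $\pi_i^0$ be the optimal path with the same endpoints as $\pi_i^1$.
A path transforms the value below it by a map of the form $(x, y) \mapsto (a x a', b y b')$, and thus it induces the invertible linear map
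\[
(X, Y) \mapsto \big(\rho(a) X \rho(a'), \ \rho(b) Y \rho(b')\big)
\]
on $V$.
Let $L_i^e$ be the map induced by $\pi_i^e$, and $\gamma$ the $\rho$-image of the value below the chain.
The rest of $s$ transforms the value at the top of the chain by a map of the same form; followed by the difference of traces, it gives a linear form $\lambda$.
Then, $\varphi(e)$ is the difference of traces for the skeleton in which the chain is replaced with $\pi_1^{e_1} \cdots \pi_d^{e_d}$.
For $e \neq (1, \dots, 1)$, this skeleton has smaller weight than $s$, which again contradicts Lemma~\ref{LemCube}.
\end{itemize}

By the first claim, $s$ has fewer than $2d^2$ non-unary nodes.
Consider the maximal, possibly empty, chain of unary nodes directly above one of them, and repeatedly cut off its shortest non-optimal prefix.
Each such prefix is an optimal path followed by one edge, and by the second claim there are fewer than $d$ of them; what remains is optimal.
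Hence, the chain is determined by its endpoints and fewer than $d$ edges.

Consequently, $s$ is determined by the tree of its non-unary nodes, with their labels, and fewer than $d$ edges for each of these nodes.
There are $n^{O(d^3)}$ such descriptions, and they do not depend on $\rho$.
Each well-formed one gives a skeleton of polynomial size, and hence a pair of SLPs for its value.
We output all these pairs.
\end{proof}

Thus, everything now depends on the existence of a separating representation.

\section{A Separating Representation}
\label{SecRepresentation}
We proceed in three steps: from integer sequences to words, and then to free groups.

\subsection{Decks}
\begin{definition}[Decks]
Let $N \geqslant 1$. The \dfn{$k$-deck} of a function $f : \mathbb{Z}/N \to \mathbb{Z}$ is the function on $(\mathbb{Z}/N)^k$ given by:
\[
D_f(a_1, \dots, a_k) \df \sum_{p \in \mathbb{Z}/N} f(p + a_1) \cdots f(p + a_k).
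\]
\end{definition}

\begin{lemma}[Deck lemma \cite{GM}]
\label{LemDeck}
If $f, g : \mathbb{Z}/N \to \mathbb{Z}$ have the same $k$-deck for $k = 1, \dots, 6$, then there is some $r$ such that $g(p) = f(p - r)$ for all $p$.
\end{lemma}
\begin{proof}
Let $\mu_d$ be the group of complex $d$-th roots of unity, and put $\hat{f}(\xi) \df \sum_p f(p) \xi^p$ for $\xi \in \mu_N$.
If $\xi_1 \cdots \xi_k = 1$, then
\[
\sum_{a_1, \dots, a_k} D_f(a_1, \dots, a_k) \, \xi_1^{a_1} \cdots \xi_k^{a_k} = N \hat{f}(\xi_1) \cdots \hat{f}(\xi_k).
\]
Hence, these products are the same for $f$ and $g$ when $k \leqslant 6$.
The case $k = 2$ gives $|\hat{f}| = |\hat{g}|$, so $\hat{f}$ and $\hat{g}$ have the same support $Z$.
As $f$ is integer-valued, and cyclotomic polynomials are irreducible, $Z$ contains either all or none of the primitive $d$-th roots of unity for each $d \mid N$.
Define $s \df \hat{g} / \hat{f}$ on $Z$.
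Then, $s(\xi^{-1}) = s(\xi)^{-1}$, and for elements of $Z$ we have:
\begin{equation}
\label{EqShort}
\xi_1 \cdots \xi_i = \eta_1 \cdots \eta_j \ \text{and} \ i + j \leqslant 6
\quad \Longrightarrow \quad
s(\xi_1) \cdots s(\xi_i) = s(\eta_1) \cdots s(\eta_j).
\end{equation}

Let $d$ be the order of an element $\eta \in Z$.
If $d$ is odd or $a$ is even, then $a$ is a sum of two units modulo $d$: By the Chinese remainder theorem, choose a summand that is different from $0$ and $a$ modulo each prime divisor of $d$.
Otherwise, $a = 1 + (a - 1)$ is a sum of three units.
Thus, each $\xi \in \mu_d$ is a product of two or three primitive $d$-th roots, and we define $s_d(\xi)$ to be the product of their $s$-values.
By (\ref{EqShort}), $s_d$ is well-defined, it agrees with $s$ on primitive $d$-th roots, and $s_d = s_e$ on $\mu_d \cap \mu_e$ for any two such orders $d$ and $e$.

For each $\xi \in \mu_d$, at least one of $\xi$ and $\xi\eta$ is a product of \emph{two} primitive $d$-th roots.
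Hence, (\ref{EqShort}) gives $s_d(\xi \eta) = s_d(\xi) s(\eta)$, with at most $2 + 3 + 1$ factors.
Also, $s_d(1) = s(\eta) s(\eta^{-1}) = 1$.
It follows that $s_d$ is a character of $\mu_d$, i.e., $s_d(\xi) = \xi^{r_d}$ for some integer $r_d$.
Moreover, $r_d \equiv r_e \pmod{\gcd(d, e)}$ for any two such orders, and so there is an integer $r$ with $r \equiv r_d \pmod{d}$ for all of them.
Therefore, $\hat{g}(\xi) = \xi^r \hat{f}(\xi)$ for all $\xi \in \mu_N$, and Fourier inversion completes the proof.
\end{proof}

\subsection{Counting Matrices}
\begin{convention}
From now on, we identify $\Delta^\pm$ with $\{1, 2, \dots, 2|\Delta|\}$ in such a way that $2j - 1$ and $2j$ are inverse letters.
Let $K$ be the field of rational functions over $\mathbb{Q}$ in the $43$ variables $z$, $t_{k,i}$ and $y_{k,i}$, where $1 \leqslant i \leqslant k \leqslant 6$.
\end{convention}

\begin{definition}[Counting matrices]
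For $x \in \Delta^\pm$ and $1 \leqslant k \leqslant 6$, we define
\[
M_k(x) \df \sum_{i=1}^{k} \big( t_{k,i} \, E_{i,i} + y_{k,i}^{\,x} \, E_{i,i+1} \big) \in \Mat_k(K)
\]
where $E_{i,j}$ are the matrix units, with indices modulo $k$, and $y_{k,i}^{\,x}$ is the $x$-th power of $y_{k,i}$.
The \dfn{counting matrix} $M(x) \in \Mat_{21}(K)$ is the block-diagonal sum of $M_1(x), \dots, M_6(x)$.
We extend $M_k$ and $M$ multiplicatively to words over $\Delta^\pm$.
\end{definition}

That is, $M_k$ is a weighted automaton whose $k$ states form a cycle.
On each letter, it either stays in its state, or advances and records the letter.
Note that $M(x)$ is invertible, since its determinant is a polynomial that is non-zero when all $y_{k,i}$ are set to $0$.
Note also that $M$ treats $x$ and $\bar{x}$ as unrelated letters.

\begin{lemma}[Counting lemma]
\label{LemCounting}
If words $u$ and $v$ over $\Delta^\pm$ have the same length $N \geqslant 1$, and $\tr M(u) = \tr M(v)$, then $v$ is a rotation of $u$.
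\end{lemma}
\begin{proof}
The six polynomials $\tr M_k(u)$ have disjoint sets of variables and no constant term, and similarly for $v$.
Hence, $\tr M_k(u) = \tr M_k(v)$ for each $k$.
Let us regard $u$ and $v$ as functions $\mathbb{Z}/N \to \mathbb{Z}$, and fix $k \leqslant \min(6, N)$.

The trace of $M_k(u)$ is the sum of the weights of closed runs.
Such a run is given by its initial state and the set of positions at which it advances, whose cardinality must be a multiple of $k$.
The runs that advance exactly $k$ times are those whose weights have degree $N - k$ in the variables $t_{k,i}$.
They correspond bijectively to the tuples $(p_1, \dots, p_k)$ of distinct positions in cyclic order, where $p_i$ is the position at which the run advances from the state $i$.
The weight of this run is
\[
\prod_{i=1}^k t_{k,i}^{\,g_i} \, y_{k,i}^{\,u(p_i)}
\]
where $g_i$ is the number of positions strictly between $p_{i-1}$ and $p_i$ in cyclic order (n.b., $p_0 \df p_k$, and $g_1 \df N - 1$ if $k = 1$).

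Now, let $P = \{a_1, \dots, a_k\} \subseteq \mathbb{Z}/N$ be listed in cyclic order, and let $h : P \to \Delta^\pm$.
The tuples with the same gaps as $(a_1, \dots, a_k)$ are exactly its $N$ translates.
Hence, the number
\[
c_u(P, h) \df \big| \{ p \in \mathbb{Z}/N \mid u(p + a) = h(a) \ \text{for all} \ a \in P \} \big|
\]
is the coefficient in $\tr M_k(u)$ of a monomial that depends only on $(a_1, \dots, a_k)$ and $h$.
Therefore, $c_u(P, h) = c_v(P, h)$ whenever $1 \leqslant |P| \leqslant 6$.

Finally, let $b_1, \dots, b_l \in \mathbb{Z}/N$, not necessarily distinct, where $1 \leqslant l \leqslant 6$, and let $P$ be the set of them. Then,
\[
D_u(b_1, \dots, b_l) = \sum_{h : P \to \Delta^\pm} c_u(P, h) \, h(b_1) \cdots h(b_l) = D_v(b_1, \dots, b_l)
\]
and so Lemma~\ref{LemDeck} applies.
\end{proof}

\subsection{From Words to Free Groups}
It remains to account for cancellation.
We use projections in general position, as in the ping-pong argument, so that the leading term of a trace sees only the cyclically reduced word.

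\begin{definition}[The representation $\sigma$]
For $x \in \Delta^\pm$, we define the integer matrices
\[
\alpha_x \df \begin{pmatrix} 1 \\ x \end{pmatrix}
\qquad
\beta_x \df \frac{1}{x - \bar{x}} \begin{pmatrix} -\bar{x} & 1 \end{pmatrix}
\qquad
\Pi_x \df \alpha_x \beta_x
\]
(n.b., $x - \bar{x} = \pm 1$), and put
\[
\sigma(x) \df z \, \Pi_x \otimes M(x) + z^{-1} \, \Pi_{\bar{x}} \otimes M(\bar{x})^{-1} \in \Mat_{42}(K).
\]
\end{definition}

\begin{theorem}[Separation]
\label{ThmSeparation}
The map $\sigma$ extends to a separating homomorphism $F \to \GL_{42}(K)$.
\end{theorem}
\begin{proof}
For letters $x$ and $x'$, the number $\beta_x \alpha_{x'} = (x' - \bar{x})/(x - \bar{x})$ is $1$ if $x' = x$, and it is $0$ iff $x' = \bar{x}$.
Thus, $\Pi_x$ and $\Pi_{\bar{x}}$ are complementary projections, whence $\sigma(x) \sigma(\bar{x})$ is the identity matrix.
So $\sigma$ extends to a homomorphism.

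Let $u = x_1 \cdots x_N$ be cyclically reduced, where $N \geqslant 1$.
As a Laurent polynomial in $z$, $\tr \sigma(u)$ has no term of degree above $N$, and the coefficient of $z^N$ is
\[
\tr(\Pi_{x_1} \cdots \Pi_{x_N}) \tr M(u) = \kappa_u \tr M(u)
\qquad \text{where} \quad
\kappa_u \df \prod_{i \in \mathbb{Z}/N} \beta_{x_i} \alpha_{x_{i+1}}.
\]
The integer $\kappa_u$ is non-zero because $u$ is cyclically reduced, and the coefficient of $t_{1,1}^N$ in $\tr M(u)$ is $1$.
Hence, $\tr \sigma(u)$ determines $N$, then $\kappa_u$, and then $\tr M(u)$.
By Lemma~\ref{LemCounting}, it determines $u$ up to rotation.
Also, it differs from $\tr \sigma(\epsilon) = 42$.
Since each element of $F$ is conjugate to a cyclically reduced word, $\sigma$ is separating.
\end{proof}

\begin{remark}
As $K$ embeds in $\mathbb{C}$, Theorem~\ref{ThmSeparation} is, with $\GL$ in place of $\mathrm{SL}$, the property (A) of \cite{LLM}, which is conjectured there to fail for free groups.
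We have not tried to minimize the dimension; our algorithms only need it to be fixed.
\end{remark}

For the space bounds, we also need small finite images of $\sigma$.
Put
\[
\delta \df z \prod_{x \in \Delta^\pm} \det M(x).
\]
The entries of $\delta \cdot \sigma(x)$ are integer polynomials.
Thus, for a prime $q$ and a point $\theta \in \mathbb{F}_q^{43}$ with $\delta(\theta) \neq 0$, evaluation at $\theta$ gives a homomorphism $\sigma_\theta : F \to \GL_{42}(\mathbb{F}_q)$.

\begin{lemma}[Fingerprint lemma]
\label{LemFingerprint}
Fix $\Delta$. If $u \not\sim v$ and $|u| + |v| \leqslant \ell$, where $\ell \geqslant 2$, then there are a prime $q$ with $O(\log \ell)$ bits and a point $\theta \in \mathbb{F}_q^{43}$ such that $\delta(\theta) \neq 0$ and $\tr \sigma_\theta(u) \neq \tr \sigma_\theta(v)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{ThmSeparation}, $Q \df \delta^{\ell+1} (\tr \sigma(u) - \tr \sigma(v))$ is a non-zero integer polynomial, and it is divisible by $\delta$.
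Since $Q$ is built from products of at most $\ell + 1$ factors taken from a fixed finite set, there is some $D = O(\ell)$ such that its degree is at most $D$, and its coefficients are at most $2^D$ in absolute value.
Choose a non-zero coefficient; it has at most $D$ prime divisors.
Hence, one of the first $2D + 1$ primes, say $q$, exceeds $D$ and does not divide it; this prime has $O(\log \ell)$ bits.
Modulo $q$, the polynomial $Q$ is non-zero and has degree less than $q$, so $Q(\theta) \neq 0$ for some $\theta \in \mathbb{F}_q^{43}$.
\end{proof}

\section{Deciding Cyclic Equivalence}
\label{SecMain}
We now combine the two preceding sections.

\subsection{Decidability and Compactness}
\begin{theorem}[Conjugacy of register grammars]
\label{ThmMain}
It is decidable whether a given register grammar is conjugate.
\end{theorem}
\begin{proof}
By Theorem~\ref{ThmSeparation}, a grammar is conjugate iff it has no $\sigma$-witness.
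As $\sigma$ is computable from $\Delta$, Theorem~\ref{ThmInvariants} applies.
\end{proof}

Recall that a \emph{deterministic top-down tree-to-string transducer with regular look-ahead} has finitely many states, one of them initial, and a deterministic bottom-up tree automaton.
For each state $s$, input symbol $f$ of rank $r$ and $r$-tuple of automaton states, it has at most one rule
\[
s(f(x_1, \dots, x_r)) \to w
\]
where $w$ is a word over the output letters and the \emph{calls} $s'(x_i)$.
The rule applies when the automaton reaches the given states on the $r$ subtrees.
The output of $s$ on a tree is defined if a rule applies, and all its calls are defined.

\begin{corollary}[Tree-to-string transducers]
\label{CoroTrees}
Cyclic equivalence is decidable for deterministic top-down tree-to-string transducers with regular look-ahead, with outputs in a free monoid or a free group.
\end{corollary}
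\begin{proof}
Given two transducers with disjoint sets of states, define the \emph{profile} of an input tree to consist of the states that the two automata reach on it and the set of transducer states whose outputs on it are defined.
The profile of $f(t_1, \dots, t_r)$ is computable from $f$ and the profiles of $t_1, \dots, t_r$.
Hence, we can compute all profiles that occur, and check that the domains coincide.

Take a nonterminal for each such profile, with one component for each defined state.
For each input symbol and tuple of profiles, take the production whose components are the right-hand sides of the applicable rules, with calls replaced by the corresponding variables.
Finally, for each profile in which both initial states are defined, add a production of rank $1$ for $S$ that selects these two components.
The resulting register grammar generates exactly the pairs of outputs on common inputs, and so Theorem~\ref{ThmMain} applies.
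\end{proof}

HDT0L systems and copyful streaming string transducers are covered as well, since two of them running on a common input directly form a register grammar with productions of rank at most $1$.

Next, we obtain the analogue of Ehrenfeucht's conjecture for conjugacy:

\begin{theorem}[Finite test sets]
\label{ThmCompactness}
Every language $L$ over a finite alphabet $\Sigma$ has a finite subset $T$ such that, for any two morphisms $g$ and $h$ from $\Sigma^*$ to any free monoid or free group, if $g(w) \sim h(w)$ for all $w \in T$, then $g(w) \sim h(w)$ for all $w \in L$.
\end{theorem}
\begin{proof}
For each $a \in \Sigma$, take $42 \times 42$ matrices $X_a$ and $Y_a$ of distinct variables.
For $w = a_1 \cdots a_l$, define the polynomial $\tau_w \df \tr(X_{a_1} \cdots X_{a_l}) - \tr(Y_{a_1} \cdots Y_{a_l})$.
By Hilbert's basis theorem, there is a finite $T \subseteq L$ such that $\{\tau_w\}_{w \in T}$ and $\{\tau_w\}_{w \in L}$ generate the same ideal over $\mathbb{Q}$.
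Any two morphisms $g$ and $h$ use only a finite alphabet $\Delta$.
Under the substitution $X_a \mapsto \sigma(g(a))$ and $Y_a \mapsto \sigma(h(a))$, the polynomial $\tau_w$ vanishes iff $g(w) \sim h(w)$, which proves the claim.
\end{proof}

\subsection{Complexity}
\begin{convention}
In this subsection, $\Delta$ is arbitrary but fixed.
For outputs in a free monoid, the alphabet may also be part of the input: The code $i \mapsto a^i b$ preserves and reflects conjugacy, because a rotation between two encoded words must cut just after an occurrence of $b$.
\end{convention}

\begin{theorem}[Context-free relations]
\label{ThmP}
Deciding whether a synchronous grammar is conjugate is P-complete, and the same holds for context-free relations.
\end{theorem}
\begin{proof}
Compute the list of Theorem~\ref{ThmWitnesses} for $m = 42$.
By Theorem~\ref{ThmSeparation}, the grammar is conjugate iff all the pairs on this list are.
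Each pair is checked by the following theorem of Schleimer \cite{Schleimer}: Given two SLPs over $\Delta^\pm$, one can decide in polynomial time whether they denote conjugate elements of $F$.

For hardness, we reduce the emptiness problem for context-free grammars.
Erase all terminals of a given grammar, and read it as a context-free relation, which is $\emptyset$ or $\{(\epsilon, \epsilon)\}$.
Add a new start production that prefixes one letter to the first component.
The result is conjugate iff the original language is empty.
\end{proof}

Note that this algorithm never computes a matrix; $\sigma$ occurs only in the proof of its correctness.

\begin{theorem}[Streaming grammars]
\label{ThmSpace}
That a streaming grammar of size $n$ with dimensions at most $k$ is not conjugate can be verified in nondeterministic space $O(k(k + \log n))$.
\end{theorem}
\begin{proof}
Guess a prime $q$ with $O(k + \log n)$ bits and a point $\theta \in \mathbb{F}_q^{43}$ with $\delta(\theta) \neq 0$.
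Then guess a derivation from the bottom up, one production at a time, storing only the current nonterminal and the $\sigma_\theta$-images of its at most $k$ components.
Accept if $S$ is reached with two different traces.
This takes the stated space.

If the algorithm accepts, then the grammar is not conjugate, since $\sigma_\theta$ is a homomorphism.
Conversely, a grammar that is not conjugate has a $\sigma$-witness, and by Lemma~\ref{LemShort} one of total length at most $\ell$, where $\log \ell = O(k + \log n)$.
Lemma~\ref{LemFingerprint} then provides suitable $q$ and $\theta$.
\end{proof}

\begin{corollary}[Rational relations]
\label{CoroNL}
Deciding whether the relation of a nondeterministic finite transducer is conjugate is NL-complete.
\end{corollary}
\begin{proof}
Recall that NL is closed under complement.
Membership follows from Example~\ref{ExRational} and Theorem~\ref{ThmSpace} with $k = 2$.
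For hardness, take a directed graph with a source and a target, make the source initial, label all edges $(\epsilon, \epsilon)$, and add an edge labelled $(a, \epsilon)$ from the target to a new final state.
The relation is conjugate iff the target is unreachable.
\end{proof}

\begin{corollary}[Two-way transducers]
\label{CoroPSPACE}
Cyclic equivalence of deterministic two-way transducers is PSPACE-complete.
\end{corollary}
\begin{proof}
Equivalence of deterministic two-way automata is PSPACE-complete.
This gives hardness, by taking all outputs to be empty, and it lets us compare the domains.

For the outputs, we use the standard construction of crossing sequences.
We may assume that both transducers start at the left end and accept by leaving the right end.
An accepting run of a deterministic machine never crosses a boundary between two cells twice in the same state and direction.
Hence, its crossing sequence at the boundary has linear length, and the part of the run to the left of the boundary consists of at most as many segments as there are states.

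Take the pairs of crossing sequences of the two transducers as nonterminals, with one component for the output of each of these segments.
For each input symbol, and pairs of crossing sequences that match across it, take the production that moves the boundary one cell to the right.
It concatenates the old components with the outputs produced in that cell, and it uses each old component once.
Together with the evident productions for the two ends, this is a streaming grammar that generates the pairs of outputs on common inputs.

Both $k$ and $\log n$ are polynomial for this grammar, and its productions have polynomial size and can be recognized in polynomial time.
Therefore, the algorithm of Theorem~\ref{ThmSpace} runs in nondeterministic polynomial space without constructing the grammar, and Savitch's theorem completes the proof.
\end{proof}

\section{Conclusion and Future Work}
\label{SecConclusion}
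We have shown that outputs of tree-to-string transducers can be compared up to rotation.
For rational relations, context-free relations and two-way transducers, the comparison lies in the same complexity class as the comparison for equality.
All these results come from one fact, that conjugacy in a free group is a linear condition on matrices of a fixed size.

Several questions remain.
First, our decision procedure for general register grammars comes with no complexity bound, and we do not know whether conjugacy is harder than equality there.
Second, the degree of the polynomial in Theorem~\ref{ThmP} is very large, and a combinatorial analysis in the manner of \cite{AMS1} might reduce it considerably.
Finally, a cyclic word is the simplest graph without a distinguished root.
It would be interesting to know which other classes of unrooted graphs have complete invariants of a fixed dimension that transducers can compute.

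\end{document}
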